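\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\case}[2]{\par\smallskip{\it Case #1:\/ #2.}}
\newcommand{\step}[2]{\par\smallskip{\it Step #1:\/ #2.}}
\newcounter{oq}
\newcommand{\que}{\refstepcounter{oq}\par\smallskip{\bf \theoq.}~}

\newcommand{\force}[1]{F_\chi(#1)}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\nw}{new}
\DeclareMathOperator{\cost}{cost}

\title{On the Forcing Chromatic Number\\ of Almost All Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forcing chromatic number $\force G$ is the least number of vertices whose colors can be prescribed so that exactly one optimal coloring of $G$ remains possible. Trivially, $\force G\ge\chi(G)-1$. We prove that this bound is exact for almost all graphs. More generally, for every fixed $0<p<1-e^{-2}$, the random graph $G=G(n,p)$ satisfies $\force G=\chi(G)-1$ with probability tending to $1$. Thus an invariant that is $\Sigma_2^{\rm P}$-complete in the worst case is almost always determined by the chromatic number.

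We also show that such a graph has only $\exp(o(n/\log n))$ optimal colorings, up to renaming the colors.
\end{abstract}

\section{Introduction}\label{s:intro}

A proper coloring of a graph $G$ is {\em optimal\/} if its colors are $1,\ldots,\chi(G)$, where $\chi(G)$ is the chromatic number. A set $D$ of vertices is {\em forcing\/} if some assignment of colors to $D$ extends to exactly one optimal coloring. The size of a smallest forcing set is the {\em forcing chromatic number\/} $\force G$. It is also known as the defining number and as the Sudoku number.

Two colors that do not occur on $D$ can be interchanged, so
\begin{equation}\label{eq:trivial}
\force G\ge\chi(G)-1 .
\end{equation}
Harary, Slany, and Verbitsky \cite{HSV} note that uniquely colorable graphs attain this bound. They prove that it is hard to recognize equality even for 3-chromatic graphs. They also give the upper bound $\force G\le\log_2N_\chi(G)+\log_2(\chi(G)!)$, where $N_\chi(G)$ is the number of partitions of $G$ into $\chi(G)$ independent sets.

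What is the value of $\force G$ for a typical graph? Almost all graphs on $n$ vertices have chromatic number about $n/(2\log_2n)$. The two bounds therefore leave open even the order of magnitude, which could be anything from $n/\log n$ to $n$.

We determine the exact value. Let $G(n,p)$ be the random graph on $n$ vertices whose edges are present independently with probability $p$. An event holds {\em with high probability (whp)\/} if its probability tends to $1$ as $n\to\infty$. Our main result, Theorem \ref{thm:main}, says that for every fixed $0<p<1-e^{-2}\approx0.865$, whp
\[
\force{G(n,p)}=\chi(G(n,p))-1 .
\]
The case $p=1/2$ shows that \eqref{eq:trivial} is an equality for almost all graphs. In other words, a single clue for each color but one suffices, although almost every vertex then still has about half of all colors available. The equality holds even though $\chi(G(n,1/2))$ itself is not concentrated on any sequence of intervals of length $n^{1/2-\varepsilon}$ \cite{HRi}.

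The reason behind the result is as follows. Take an optimal coloring with $k$ classes, and pick a random representative of each class. An unrelated coloring gives the representatives distinct colors with probability about $e^{-k}$. Hence the representatives exclude all unrelated colorings if there are only $e^{o(k)}$ of them. We prove that whp $N_\chi(G(n,p))=e^{o(k)}$ (Corollary \ref{cor:count}). The argument shows that, if optimal colorings were more abundant, then a color could be saved.

This does not yet dispose of the colorings that change only some of the classes. The changed classes can be of any number, and they depend on the graph. We deal with them by two devices. The first is a bound on the upper tail of the chromatic number. It is so strong that the color-saving argument applies to all large induced subgraphs at once. The second is conditioning on a canonical optimal coloring. A correlation inequality then lets us treat the edges between the classes as independent.

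\subsection*{Overview of previous related work}

\paragraph{Complexity of the forcing chromatic number.}
For each fixed $k\ge2$, deciding whether $\force G\le k$ is US-hard \cite{HSV}. With $k$ a part of the input, the problem is $\Sigma_2^{\rm P}$-complete (Hatami and Maserrat \cite{HMa}). By our result, $O(\log n)$ queries to an NP oracle suffice to compute $\force G$ for almost all $G$.

\paragraph{Latin squares and sparse graphs.}
Exact values of $F_\chi$ have been found mainly for highly structured graphs; see \cite{MNZ,CKi}. The best known example is the Cartesian square of $K_n$, whose optimal colorings are the Latin squares. After a quadratic lower bound by Hatami and Qian \cite{HQi}, Bean \cite{Bea} recently proved that the value is $\lfloor n^2/4\rfloor$. The study of $F_\chi$ for random graphs was begun by Dippel, Eide, Pra{\l}at, and Willhalm \cite{DEPW}, who bound it for random cubic graphs. We know of no previous result for dense random graphs.

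\paragraph{Chromatic number of dense random graphs.}
Let $b=1/(1-p)$. Bollob\'as \cite{Bol} proved that whp $\chi(G(n,p))=(1+o(1))n/(2\log_bn)$. Heckel \cite{Hec} reduced the error to $o(n/\log^2n)$ and discovered that the behavior changes at $p=1-e^{-2}$. An error of this size still allows $e^{o(n)}$ optimal colorings, which is too many for our purpose. Heckel and Panagiotou \cite{HPa} obtain the error $O(n^{0.99})$ for colorings of $G(n,1/2)$ with bounded class sizes, under a condition on the number of independent sets of the largest permitted size. Our tame profiles are a variant of theirs, and Lemma \ref{lem:second} is a crude relative of the second moment estimates in \cite{Hec,HPa}. We prove it from scratch.

\paragraph{Origin of the methods.}
The combination of a weak second moment estimate with a concentration inequality goes back to Frieze \cite{Fri}. Passing to a planted distribution is a method of Achlioptas and Coja-Oghlan \cite{ACo}, and our use of it in Section \ref{s:upper} is close to that in \cite{MNSZ}. DeMarco and Kahn \cite{DKa} apply Harris's inequality after conditioning on the structure of maximum cuts, much as we do with optimal colorings.

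\subsection*{Organization of the paper}

Section \ref{s:back} collects the tools. In Section \ref{s:upper} we prove the tail bound for the chromatic number. In Section \ref{s:closer} we deduce that optimal colorings cannot be abundant. Section \ref{s:planted} rules out alternative colorings, of every extent, in a graph with a planted partition. The main theorem is proved in Section \ref{s:main}. Open questions are discussed in Section \ref{s:open}.

\section{Background}\label{s:back}

Throughout, $0<p<1-e^{-2}$ is fixed and $b=1/(1-p)$. All logarithms are to the base $b$, and all constants may depend on $p$. A given set of $N$ vertex pairs contains no edge with probability $b^{-N}$. We put
\[
\theta=2\log e,\qquad h(x)=-2(1-x)\log(1-x)\quad(0\le x\le1).
\]
The restriction on $p$ means exactly that $\theta>1$. The function $h$ is strictly concave, vanishes at $0$ and $1$, and satisfies
\begin{equation}\label{eq:h}
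\theta x(1-x)\le h(x)\le\theta x(1-x/2).
\end{equation}
We write $y_+=\max\{y,0\}$ and $(v)_t=v(v-1)\cdots(v-t+1)$.

A statement that begins with ``let $r\to\infty$'' concerns arbitrary sequences of the objects involved. It is therefore uniform: the error terms in its conclusion depend only on those in its hypothesis.

\subsection{Basics of probability}

A graph property is {\em increasing\/} if it is preserved by adding edges, and {\em decreasing\/} if it is preserved by deleting edges.

\begin{lemma}[Harris \cite{Har}]\label{lem:harris}
In a random graph with independent edges, conditioning on an increasing property does not increase the probability of a decreasing property.
\end{lemma}

\begin{lemma}[Talagrand \cite{Tal}]\label{lem:tal}
Let $\mathcal G$ and $\mathcal H$ be events in a finite product probability space, and let $\tau>0$. Suppose that for every $G\in\mathcal G$ there are weights $\alpha_e\ge0$ on the coordinates such that $\sum_e\alpha_e^2\le1$ and $\sum_{e:\,G_e\ne H_e}\alpha_e\ge\tau$ for all $H\in\mathcal H$. Then $\PP(\mathcal G)\PP(\mathcal H)\le\exp(-\tau^2/4)$.
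\end{lemma}

\begin{lemma}[McDiarmid \cite{McD}]\label{lem:mcd}
Let $X$ be a function of at most $r$ independent variables, each of which affects $X$ by at most $1$. Then $\PP(X\ge\EE X+\tau)\le\exp(-2\tau^2/r)$ for $\tau>0$.
\end{lemma}

\subsection{Profiles and a few first moment bounds}

A {\em packing\/} is an unordered family of disjoint non-empty vertex sets. It is {\em independent\/} if all its members are independent sets. Its {\em profile\/} is the multiset $\bs=\{s_1,\ldots,s_m\}$ of their sizes, which we call {\em parts}. We write $|\bs|=\sum_is_i$ and denote the multiplicity of $u$ in $\bs$ by $m_u$. The expected number of independent packings with profile $\bs$ in $G(v,p)$ is
\[
\mu_v(\bs)=\frac{\mu_v^*(\bs)}{\prod_um_u!},\qquad\text{where}\qquad
\mu_v^*(\bs)=\frac{(v)_{|\bs|}}{\prod_is_i!\,b^{\binom{s_i}2}} .
\]

We measure sizes against a scale $\ell$, usually $\ell=\log r$, where $r$ is the number of colors under consideration. The {\em excess\/} of a part, or of a set, of size $u$ is $u-2\ell$. The total excess of a profile is denoted by $Y(\bs)$.

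\begin{lemma}\label{lem:basic}
Let $r\to\infty$, $\ell=\log r$, and $v=(2+o(1))\ell r$. Let $\bs$ have $m=xr\le r$ parts, each at most $\ell^2$, with $|\bs|\le v$.
\begin{enumerate}
\item If $Y(\bs)\ge0$, then $\log\mu_v(\bs)\le\ell\big(rh(x)-(1-o(1))Y(\bs)+o(r)\big)$.
\item If every part has excess $O(1)$, then $\log\mu^*_v(\bs)\ge\ell\big(m+rh(x)-Y(\bs)-o(m)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w(u)=u\log v-\log u!-\binom u2$, extended to real $u$ by the gamma function. This function is concave. Since $\log v=\ell+\log(2\ell)+o(1)$, Stirling's formula gives $w'(2\ell)=-\ell+O(1)$ and
\begin{equation}\label{eq:w}
w(2\ell+y)=\ell\,(1+\theta-y+o(1))\qquad\text{for }y=O(1).
\end{equation}
Let $\psi(x)=-\int_0^x\log(1-z)\,dz=(\theta x-h(x))/2$. Comparing $\log(v)_{|\bs|}$ with an integral, we get
\[
\log\mu_v^*(\bs)=\sum_iw(s_i)-v\psi(|\bs|/v)+\rho,\qquad 0\le\rho=O(\log v).
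\]

In Item 2 we have $|\bs|/v=x(1+o(1))$. Hence $v\psi(|\bs|/v)=\ell(\theta m-rh(x)+o(m))$, and the claim follows from \eqref{eq:w}.

In Item 1 we have $|\bs|/v\ge x-o(1)$, so $v\psi(|\bs|/v)\ge\ell(\theta m-rh(x)-o(r))$. By concavity, $\sum_iw(s_i)\le m\ell(1+\theta+o(1))-(\ell-O(1))Y(\bs)$. Finally, there are at most $\ell^2$ different sizes, so $\log\prod_um_u!\ge\log m!-m\log\ell^2\ge m\ell-o(\ell r)$.
\end{proof}

Call a profile with at most $r$ parts {\em feasible\/} if, for every $x$, any $xr$ of its parts have total excess at most $r(h(x)+o(1))$. In the setting of Lemma \ref{lem:basic}, Item 1 shows that
\begin{equation}\label{eq:feas}
\text{$\bs$ is feasible if $\log\mu_v(\bs')\ge-o(v)$ for all $\bs'\subseteq\bs$.}
\end{equation}

A profile is {\em balanced\/} if its parts differ by at most $1$. If a balanced profile has $q$ parts and mean excess $\bar y$, then any $xq$ of its parts have total excess at most
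\begin{equation}\label{eq:bal}
q\,\big(x\bar y+x(1-x)\big).
\end{equation}
Indeed, if $\xi$ is the share of the larger parts, then $\min\{x,\xi\}-x\xi\le x(1-x)$.

\subsection{Overlaps}

Suppose that a vertex set is partitioned into {\em classes}. The {\em fragments\/} of a set $B$ are its non-empty intersections with the classes. A fragment is {\em large\/} if it has at least $1.5\ell$ vertices. The set $B$ is {\em scattered\/} if it has no large fragment. Let $\ov(B)$ be the number of pairs in $B$ that lie within one class, and let $\nw(B)$ be the number of the other pairs in $B$. For a packing, these quantities are summed over its members.

\begin{lemma}\label{lem:small}
Let $\ell$ be sufficiently large and $1\le\beta\le b^{1.1}$. Let $z\ge b^\ell$ vertices be partitioned into classes of size at most $\ell^2$. Choose disjoint sets $B_1,\ldots,B_m$ of prescribed sizes, each at most $\ell^2$, uniformly at random. Let $\Phi$ be the product of $\beta^{\binom{|X|}2}$ over all their fragments $X$ that are not large. Then $\EE\Phi\le\exp(O(m\ell^6/z))$.
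\end{lemma}

\begin{proof}
Consider the pairs $(X,j)$, where $X$ lies in a class, $2\le|X|<1.5\ell$, and $j\le m$. We bound $\Phi$ by the sum of $\prod\beta^{\binom{|X|}2}$ over all collections of such pairs in which the sets $X$ are disjoint and $X\subseteq B_j$. If the sets in a collection have $T$ vertices in total, then the inclusions hold with probability at most $\ell^{2T}/(z)_T\le(e\ell^2/z)^T$. There are at most $z\ell^{2(t-1)}$ sets $X$ of size $t$. Therefore
\[
\EE\Phi\le\exp\Big(me\ell^2\sum_{2\le t<1.5\ell}\big(e\ell^4\beta^{t/2}/z\big)^{t-1}\Big).
\]
The terms with $t\le7$ are $O(\ell^4/z)$. Since $\beta^{t/2}\le z^{0.825}$, every term is at most $z^{-(t-1)/6}$. Hence the terms with $t\ge8$ add up to $O(1/z)$.
\end{proof}

Taking $\beta=b$, we obtain the following bound for a profile $\bs$ with $m$ parts:
\begin{equation}\label{eq:scat}
\sum_{\mathcal B}b^{-\nw(\mathcal B)}\le\mu_z(\bs)\exp(O(m\ell^6/z)).
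\end{equation}
The sum is over the packings $\mathcal B$ of scattered sets with profile $\bs$. The bound remains true if there are fewer than $z$ vertices, because we may add singleton classes.

\section{Chromatic number: An upper tail bound}\label{s:upper}

Let $K(v)$ be the least integer such that
\[
\PP\big(\chi(G(v,p))>K(v)\big)\le\exp(-v\log^2v).
\]
By the union bound, whp $G=G(n,p)$ satisfies
\begin{equation}\label{eq:all}
\chi(G[W])\le K(|W|)\quad\text{for all vertex sets $W$ with $|W|\ge n^{1/5}$.}
\end{equation}

Let $r\to\infty$ and $\ell=\log r$. A profile $\bs$ with $r$ parts and $|\bs|=v$ is {\em tame\/} if it satisfies the following conditions for large $r$.
\begin{description}
\item[(T1)] For some constant $C$, all parts have excess between $-C$ and $C$.
\item[(T2)] For every $\kappa>0$ there is a constant $c>0$ such that any $m\le(1-\kappa)r$ parts have total excess at most $rh(m/r)-cm$.
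\item[(T3)] $\log\mu_v(\bs)\ge cr$ for some constant $c>0$.
\end{description}

\begin{theorem}\label{thm:tail}
If there is a tame profile with $r$ parts and sum $v$, then $K(v)\le r+v/\ell^4$ for large $r$.
\end{theorem}

Let $\calS$ be the set of partitions of $v$ vertices with the tame profile $\bs$. Write $\mu=\mu_v(\bs)$ and $N=\sum_i\binom{s_i}2$. Then $\mu=|\calS|b^{-N}$ and $N\le2\ell v$. We first estimate the overlap of two random members of $\calS$.

\begin{lemma}\label{lem:second}
Fix $A\in\calS$, and let $\beta=b^{1+1/\ell^3}$. There is a constant $0<\delta<1$ such that a uniformly random $B\in\calS$ satisfies $\EE\beta^{\ov(B)}\le\exp(r^{1-\delta})$, where the overlap is taken with respect to $A$.
\end{lemma}

\begin{proof}
All parts are less than $3\ell$, so every class of $A$ or $B$ contains at most one large fragment. Let $m$ be the number of large fragments. We split the expectation according to $m$. The constant $\kappa>0$ is chosen in Case 1 and depends only on $p$ and on the constant $C$ in (T1), which we take to be a positive integer.

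\case1{$m>(1-\kappa)r$}
Since $N/\ell^3=o(r)$, we have $\beta^{\ov(B)}\le b^{N-\nw(B)+o(r)}$. The contribution of this case is thus at most $b^{o(r)}\mu^{-1}\sum_Bb^{-\nw(B)}$. We show that the last sum is $b^{o(r)}$. By (T3), the contribution is then at most $1$.

Put $m'=r-m$. The partition $B$ is determined by the following data:
\begin{itemize}
\item the $m'$ classes of $A$ that contain no large fragment;
\item the vertices of the other classes of $A$ that are not in large fragments, say $J'$ of them;
\item the vertices that $B$ adds to the large fragments, say $J$ of them, each with the fragment it is added to;
\item the $m'$ scattered classes of $B$, which partition the remaining vertices.
\end{itemize}
Counting the vertices outside large fragments in two ways gives $|J-J'|\le2Cm'$. For given $m'$ and $J$, the first three items therefore admit at most $r^{m'}v^{4Cm'}\binom vJ\binom{vr}J$ choices. The added vertices contribute at least $1.5\ell J$ to $\nw(B)$.

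At most $2\kappa v$ vertices remain for the last item. By \eqref{eq:scat} and \eqref{eq:w}, the sum of $b^{-\nw}$ over the choices of one scattered class is at most
\[
\sum_{|u-2\ell|\le C}2(3\kappa)^ub^{w(u)}\le(3\kappa)^\ell r^{C+\theta+2}.
\]
Since $(3\kappa)^\ell=r^{\log(3\kappa)}$, we can fix $\kappa$ so that this bound times $rv^{4C}$ is at most $1/2$. Then
\[
\sum_Bb^{-\nw(B)}\le\sum_{m'}2^{-m'}\sum_J\frac{(v^2r^{-1/2})^J}{J!^2}\le2\exp(2vr^{-1/4})=b^{o(r)}.
\]

\case2{$m\le(1-\kappa)r$}
Label the classes of $B$ so that $|B_j|=s_j$, with labels of equal parts assigned at random. Specify the set $I$ of the $m$ labels whose classes have a large fragment. Specify also these fragments $X_j$, of sizes $t_j=s_j-d_j$. Let $\bs_I$ be the corresponding subprofile. The inclusions $X_j\subseteq B_j$ hold with probability
\[
\frac{\prod_{j\in I}(s_j)_{t_j}}{(v)_{\sum t_j}}\le\frac{\prod_{j\in I}s_j!\,v^{d_j}}{(v)_{|\bs_I|}}.
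\]
Given the inclusions, the rest of $B$ is a random partition of at least $\kappa r\ell\ge r$ vertices into sets of prescribed sizes. If the $X_j$ are exactly the large fragments of $B$, then all other fragments of $B$ are fragments of this rest. By Lemma \ref{lem:small}, they contribute a factor of at most $\exp(O(\ell^6))$.

Given $d_j$, there are at most $r(3\ell)^{d_j+2C}$ choices of $X_j$. Also $\beta^{\binom{t_j}2}\le2b^{\binom{s_j}2}r^{-1.5d_j}$. Since $3\ell vr^{-1.5}=o(1)$, summation over the $d_j$ shows that $I$ contributes at most
\[
\exp(O(\ell^6))\,r^{m+o(m)}/\mu_v^*(\bs_I).
\]
By Lemma \ref{lem:basic}.2 and (T2), $\mu^*_v(\bs_I)\ge r^{m+cm-o(m)}$, where we may assume $c\le1$. There are at most $r^m/m!$ sets $I$. The whole case thus contributes at most $\exp(r^{1-c/2}+O(\ell^6))$, and we can take $\delta=c/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Put $f=r^{1-\delta/2}$, and call $A,B\in\calS$ {\em close\/} if their overlap is at least $f$. For a graph $G$ on the $v$ vertices, let $Z$ be the number of independent partitions in $\calS$, and let $Z'$ be the number of ordered close pairs of them. For a close pair, $b^{\ov}\le\beta^{\ov}b^{-f/\ell^3}$. Lemma \ref{lem:second} therefore gives
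\[
\EE Z'\le\mu^2b^{-f/\ell^3}\exp(r^{1-\delta})\le\mu^2/v^3 .
\]

Let $\mathcal G$ be the event that $Z>0$ and $Z'\le Z^2/v$. Consider the probability measure $\PP^*$ that has density $Z/\mu$ with respect to $G(v,p)$. We have $\PP^*(Z<\mu/4)\le1/4$ and
\[
\PP^*\big(Z\ge\mu/4,\ Z'>Z^2/v\big)\le\EE\Big[\frac Z\mu\cdot\frac{vZ'}{Z^2}\,;\ Z\ge\mu/4\Big]\le\frac{4v\,\EE Z'}{\mu^2}=o(1).
\]
Hence $\PP^*(\mathcal G)\ge1/2$. Since $Z/\mu\le b^N$, it follows that $\PP(\mathcal G)\ge b^{-N}/2$.

For $G\in\mathcal G$ and a vertex pair $e$, let $\nu_e$ be the share of the $Z$ independent partitions in which $e$ lies within a class. The sum $\sum_e\nu_e^2$ is the mean overlap of two such partitions, so it is at most $f+N/v\le2f$.

Let $\mathcal H$ be the set of graphs $H$ with $\chi(H)>r+v/\ell^4$. For such $H$, every partition in $\calS$ has more than $v/\ell^4$ edges of $H$ within its classes. Otherwise we could give a new color to one end of each of these edges. Thus the sum of $\nu_e$ over the edges of $H$ exceeds $v/\ell^4$. Moreover, a pair with $\nu_e>0$ is not an edge of $G$. Lemma \ref{lem:tal} with $\alpha_e=\nu_e/\sqrt{2f}$ now gives
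\[
\PP(\mathcal H)\le2b^N\exp\Big(-\frac{v^2}{8f\ell^8}\Big)\le\exp(-v\log^2v).\qedhere
\]
\end{proof}

\section{Optimal colorings: A closer look}\label{s:closer}

Suppose that $r$ classes of an optimal coloring cover $v$ vertices. They induce a graph with chromatic number $r$, so \eqref{eq:all} gives $r\le K(v)$. We now draw the consequences of this inequality.

\begin{theorem}\label{thm:few}
Let $r\to\infty$, $\ell=\log r$, and $r\le K(v)$.
\begin{enumerate}
\item We have $v\ge r(2\ell-o(1))$.
\item Suppose that $v=r(2\ell+o(1))$. Let $\bs$ be a feasible profile with at most $r$ parts and $v-o(r/\ell)\le|\bs|\le v$. Then $\log\mu_v(\bs)\le o(r)$.
\end{enumerate}
\end{theorem}

The idea of Item 2 is to turn a profile with a large expectation into a tame profile with fewer parts. We track the quantity
\[
\Lambda(\bs)=\log v!-\sum_i\log s_i!-\sum_i\binom{s_i}2-\sum_u\log m_u! .
\]
It is at least $\log\mu_v(\bs)$, with equality if $|\bs|=v$. To {\em balance\/} a subprofile means to replace it by the balanced profile with the same sum and the same number of parts. This does not increase the sum of the $j$ largest parts, for any $j$. In particular, it preserves feasibility and does not increase the sum of the squared excesses.

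\begin{lemma}\label{lem:balance}
Let $\bs$ have $r$ parts. Suppose that $q$ of them, with excesses $y_1,\ldots,y_q$ and mean excess $\bar y$, are balanced. Then the change in $\Lambda$ is at least
\[
\Big(\frac12\sum_i(y_i-\bar y)^2-\frac q8\Big)_+-\log\binom rq-\sum_i|y_i|-O(q).
\]
\end{lemma}

\begin{proof}
By convexity, $\sum_i\log s_i!$ does not increase, and $\sum_i\binom{s_i}2$ decreases at least by the first term.

The number of distinct orderings of $\bs$ is $r!/\prod_um_u!$. Let $M_1$ and $M_2$ be the numbers of distinct orderings of the untouched parts and of the $q$ chosen parts. The profile has at most $\binom rqM_1M_2$ orderings before balancing and at least $M_1$ afterwards. It remains to bound $M_2$. Let $C=\sum_ub^{-|u-2\ell|}=O(1)$. Expanding $C^q$ gives $M_2\,b^{-\sum_i|y_i|}\le C^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}]
For Item 1, fix $\varepsilon>0$ and choose $r'$ with $v=r'(2\log r'-\varepsilon/2+o(1))$. The balanced profile with $r'$ parts and sum $v$ is tame. Indeed, (T2) follows from \eqref{eq:bal}, \eqref{eq:h}, and $\theta>1$, and (T3) follows from Lemma \ref{lem:basic}.2. By Theorem \ref{thm:tail}, $r\le r'(1+O(\log^{-3}r'))$. Therefore $r(2\ell-\varepsilon)<v$ for large $r$.

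We turn to Item 2. Let $m$ be the number of parts. Feasibility, applied to all parts, gives $2\ell(r-m)\le rh(m/r)+o(r)$. Hence $m/r\to1$, and then $r-m=o(r/\ell)$. The hypotheses thus remain true with $m$ in place of $r$, and we assume that $m=r$. Suppose that $\Lambda(\bs)\ge\delta r$ along a subsequence, for a constant $\delta>0$. Let $y_i$ be the excesses, so that $\sum_iy_i=o(r)$. We fix a constant $\alpha>0$ that is sufficiently small in terms of $\delta$ and $p$.

\step1{Removing extreme parts}
We obtain a feasible profile $\bs'$ with $\Lambda(\bs')\ge2\delta r/3$. Its excesses will lie in $[-\alpha^{-2},\theta-\alpha^2]$, and their mean square will be bounded independently of $\alpha$.

Let $V=\sum_iy_i^2/r$. Balancing the whole profile changes $\Lambda$ by at least $r(V/2-\sqrt V-O(1))$. If $V$ exceeds a suitable constant $V_0$, this is non-negative, and we take the result as $\bs'$. Its excesses are at most $1+o(1)<\theta-\alpha^2$.

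Suppose now that $V\le V_0$. Call a part {\em extreme\/} if its excess is outside $[-\alpha^{-2},\theta-\alpha^2]$. If $xr$ parts have excess above $\theta-\alpha^2$, then $x(\theta-\alpha^2)\le h(x)+o(1)$. By \eqref{eq:h}, $x=O(\alpha^2)$, and by feasibility the total excess of these parts is $O(\alpha^2r)$. The parts with excess below $-\alpha^{-2}$ satisfy $\sum|y_i|\le\alpha^2V_0r$.

Choose all extreme parts and $\lfloor\alpha m_u\rfloor$ parts of every other size $u$. We have chosen $(\alpha+O(\alpha^2))r$ parts. They satisfy $\sum y_i=O(\alpha^2r)$ and $\sum|y_i|=O(\alpha r)$. Balance them. Their new excesses are at most $1+O(\alpha)$ in absolute value, so no extreme part remains. By Lemma \ref{lem:balance}, $\Lambda$ drops by at most $O(\alpha\log(1/\alpha))r\le\delta r/3$.

\step2{Creating slack}
Choose $\lfloor\alpha m_u\rfloor$ parts of each size $u$ in $\bs'$, and balance them. Their mean excess is $o(1)$. Again $\Lambda$ drops by at most $\delta r/3$. We check that the new profile satisfies (T2).

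Take a share $x_1$ of the untouched parts and a share $x_2$ of the balanced ones. This makes $(x+o(1))r$ parts, where $x=(1-\alpha)x_1+\alpha x_2$. Up to $O(1)$ parts, the untouched parts form a copy of $\bs'$ with all multiplicities multiplied by $1-\alpha$. By feasibility and \eqref{eq:bal}, the total excess of the parts taken is at most
\[
r\big((1-\alpha)h(x_1)+\alpha x_2(1-x_2)+o(1)\big).
\]
Since $h$ is strictly concave and $\theta>1$, we have $(1-\alpha)h(x_1)+\alpha x_2(1-x_2)<h(x)$ unless $x_1=x_2\in\{0,1\}$. By compactness, this gives (T2) for $x$ bounded away from $0$ and $1$. For $x$ near $0$, the condition follows from \eqref{eq:h}, because all excesses are at most $\theta-\alpha^2$.

\step3{Saving colors}
Delete $\lceil2v/\ell^4\rceil$ of the parts balanced in Step 2. This does not decrease $\Lambda$. The sum of the parts is now $v-o(r/\ell)$. Raise it to $v$ by adding units to the other parts balanced in Step 2, keeping them balanced. Each unit changes $\Lambda$ by $O(\ell)$, so (T3) holds at the end. The balanced parts still have mean excess $o(1)$, and the scale has changed by $o(1)$. The verification of (T2) is therefore unaffected, and the final profile is tame. Theorem \ref{thm:tail} gives $K(v)<r$, a contradiction.
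\end{proof}

\begin{corollary}\label{cor:count}
Whp $N_\chi(G(n,p))=\exp(o(n/\log n))$.
\end{corollary}

\begin{proof}
Let $L=\log n$. By the first moment method, whp no independent set has more than $2L$ vertices. There are at most $(n+1)^{2L}$ profiles with such parts. By Markov's inequality, whp each profile $\bs$ belongs to at most $b^{L^3}\mu_n(\bs)$ independent packings.

Let $r$ be the chromatic number. Whp $r\le K(n)$ and, by \cite{Bol}, $n=(2+o(1))r\log r$. The profile $\bs$ of any optimal coloring is then feasible by \eqref{eq:feas}. Feasibility gives $n\le r(2\log r+o(1))$, and Theorem \ref{thm:few}.1 gives the reverse inequality. By Theorem \ref{thm:few}.2, $\mu_n(\bs)\le b^{o(r)}$.
\end{proof}

\section{Rigidity of a planted partition}\label{s:planted}

From now on, $L=\log n$. Let $A$ be a partition of $n$ vertices into classes $A_0,\ldots,A_{k-1}$, of sizes $a_0,\ldots,a_{k-1}$. For a set $X$ of indices, put $A_X=\bigcup_{i\in X}A_i$. We call $A$ {\em regular\/} if
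\begin{itemize}
\item $0.6L\le a_i\le a_0\le2L$ for all $i$, and
\item $|X|\le K(|A_X|)$ whenever $|X|\ge n^{1/5}$.
\end{itemize}
The {\em planted graph\/} $G_A$ has no edges within the classes, and every other pair is an edge independently with probability $p$. Independently of the graph and of each other, choose {\em representatives\/} $d_i\in A_i$ uniformly at random.

A {\em recoloring\/} consists of a set $R$ of at least two indices and a partition $(B_i)_{i\in R}$ of $A_R$ into non-empty independent sets of size at most $2L$, such that
\begin{itemize}
\item every $B_i$ with $i\ne0$ meets at least two classes of $A$, and
\item $d_i\in B_i$ for all but at most $L^3+1$ indices $i\in R$.
\end{itemize}

\begin{theorem}\label{thm:rigid}
The probability that $G_A$ has a recoloring tends to $0$, uniformly over regular partitions $A$.
\end{theorem}

We first assign a cost to each possible set $R$, to be used in union bounds. We then establish three properties that hold whp, and show that they leave no room for a recoloring. In this section, all members of packings have size at most $2L$.

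By Theorem \ref{thm:few}.1, every index set $X$ satisfies
\begin{equation}\label{eq:vol}
|A_X|\ge|X|\,(2\log|X|-o(1)).
\end{equation}
For $|X|<n^{1/5}$ this holds simply because $a_i\ge0.6L$. In particular,
\begin{equation}\label{eq:num}
\text{at most $b^{u/2+1}$ classes have size at most $u$.}
\end{equation}

For each $r\ge2$ we use the notation
\[
\ell=\max\{\log r,\,L/30\},\qquad y_i=a_i-2\ell,\qquad P=\{i:\ y_i\le\theta\}.
\]
Note that $2L\le60\ell$. We claim that
\begin{equation}\label{eq:sums}
|P|=O(r),\qquad\sum_i(-y_i)_+=O(r),\qquad\sum_{i\notin P}b^{-0.6y_i}=O(r).
\end{equation}
If $\ell=\log r$, this follows from \eqref{eq:num} by summing geometric series. Otherwise $P$ is empty, and the last sum is at most $\sum_{u\ge0.6L}b^{1-0.1u+0.04L}=o(1)$.

For an index set $X$ with $|X|\le r$, let $q=|X\triangle P|$ and define
\[
\cost_r(X)=0.6\sum_{i\in X\setminus P,\ i\ne0}y_i+q\log\frac{Cr}q+2\log r .
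\]
Here $C$ is a large constant, and the middle term is $0$ if $q=0$. That term is always $O(r)$, and it is $o(r)$ if $q=o(r)$.

Give weight $1$ to the indices in $P\cup\{0\}$ and weight $b^{-0.6y_i}$ to the others. By \eqref{eq:sums}, the total weight is $O(r)$. Hence the products of weights over all $q$-element sets add up to at most $O(r)^q/q!\le2^{-q}(Cr/q)^q$. It follows that
\begin{equation}\label{eq:kraft}
\sum_{|X|\le r}b^{-\cost_r(X)}\le2/r^2 .
\end{equation}

Fix a set $R$ of $r$ indices. A set $B\subseteq A_R$ is {\em attached\/} if it is not scattered. In this case we choose a largest fragment of $B$ and denote its size by $t=t(B)\ge1.5\ell$. The class containing this fragment is the {\em host\/} of $B$, and its size is $a=a(B)$. We also put $j=j(B)=|B|-t$. For a large constant $\lambda$, define the {\em score}
\[
\sigma(B)=\begin{cases}
j\ell/4+0.6(t-2\ell)_+-\lambda(a-t)&\text{if $B$ is attached and $j\ge1$,}\\
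y\ell/4&\text{if $B$ is scattered with excess $y\ge\lambda$.}
\end{cases}
\]
Sets of these two kinds are called {\em scored}.

\begin{lemma}\label{lem:budget}
If $\lambda$ is sufficiently large, then whp the following hold in $G_A$ for all sets $R$ with $r=|R|\ge2$.
\begin{enumerate}
\item Every independent packing of scored subsets of $A_R$ has total score at most $\cost_r(R)+rb^{-\ell/6}+\sqrt L$.
\item If $r>n^{1/4}$, then the profile $\bs$ of every independent packing of scattered subsets of $A_R$ satisfies $\log\mu_{|A_R|}(\bs)\ge-\cost_r(R)-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
A set $B$ is independent in $G_A$ with probability $b^{-\nw(B)}$, and these events are independent for disjoint sets. Let $z=\lfloor2Lb^\ell\rfloor\ge|A_R|$. We bound the sum of $b^{\sigma(B)-\nw(B)}$ over all scored sets.

An attached set has $\nw(B)\ge jt$. Hence the sets with a given host of size $a$ contribute at most
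\[
\sum_{t\ge1.5\ell}\Big[\binom atb^{-\lambda(a-t)-t/100}\Big]
\Big[b^{t/100+0.6(t-2\ell)_+}\sum_{j\ge1}\big(zb^{\ell/4-t}\big)^j\Big].
\]
The first brackets add up to at most $b^{-a/100}(1+b^{1-\lambda})^a$, which is at most $1$ for large $\lambda$. The second bracket decreases with $t$, and at $t=1.5\ell$ it is at most $4Lb^{-0.235\ell}\le b^{-\ell/5}$.

Consider the scattered sets of size $u=2\ell+y$ with $y\ge\lambda$. By \eqref{eq:scat}, the sum of $b^{-\nw(B)}$ over them is at most
\[
2(ez/u)^ub^{-\binom u2}\le b^{u(O(1)-y/2)}\le b^{-\ell y/2}.
\]
Together, the scored scattered sets therefore contribute at most $b^{-\ell/5}$.

Thus the expected sum of $b^{\text{total score}}$ over all independent packings of scored sets is at most
\[
\prod_B\big(1+b^{\sigma(B)-\nw(B)}\big)\le\exp\big((r+1)b^{-\ell/5}\big)\le b^{rb^{-\ell/6}}.
\]
By Markov's inequality, Item 1 fails for $R$ with probability at most $b^{-\cost_r(R)-\sqrt L}$. Summing with \eqref{eq:kraft} proves Item 1.

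By \eqref{eq:scat}, Item 2 fails for a given $R$ and a given profile with probability at most $b^{-\cost_r(R)-r}\exp(O(L^6))$. There are at most $(n+1)^{2L}$ profiles, and \eqref{eq:kraft} applies again.
\end{proof}

\begin{lemma}\label{lem:hit}
There is a constant $\varepsilon>0$ such that whp there do not exist a number $r$ with $n^{1/4}<r\le n$, an index set $U$ with $|U|\le r$, and an independent packing of at most $r$ scattered subsets of $A_U$ such that
\begin{itemize}
\item $\cost_r(U)\le\varepsilon r$;
\item the profile $\bs$ of the packing satisfies $\log\mu_{|A_U|}(\bs)\le\varepsilon r$;
\item at least $(1-\varepsilon)r$ members of the packing contain a representative.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $r$, $U$, and a packing. We estimate the probability of the last condition. By \eqref{eq:num}, only $o(r)$ classes have size below $1.9\ell$, and we disregard their representatives. Any other representative falls in a given scattered set $B$ with probability at most $1.5/1.9<0.8$. These probabilities add up to at most $|B|/(1.9\ell)<5$, because $\ell>L/4$. Since $1-x\ge e^{-3x}$ on $[0,0.8]$, all these representatives miss $B$ with probability at least $e^{-15}$.

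The expected number of members that they hit is thus at most $(1-e^{-15})r$. Let $\varepsilon\le e^{-15}/2$. By Lemma \ref{lem:mcd}, the last condition has probability at most $b^{-cr}$, where $c>0$ does not depend on $\varepsilon$.

The last condition also forces $|A_U|\ge r$, so \eqref{eq:scat} applies with $z=|A_U|$. By \eqref{eq:kraft}, at most $b^{\varepsilon r}$ sets $U$ satisfy the first condition. The representatives are independent of the graph. Hence the probability in question is at most
\[
\sum_{r>n^{1/4}}b^{\varepsilon r}\,(n+1)^{2L}\,b^{\varepsilon r}\exp(O(L^6))\,b^{-cr},
\]
which tends to $0$ if $\varepsilon\le c/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Assume the conclusions of Lemmas \ref{lem:budget} and \ref{lem:hit}. Suppose that $(B_i)_{i\in R}$ is a recoloring, and let $r=|R|$. We derive a contradiction for large $n$. All error terms below are uniform in $A$ and in the recoloring.

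Let $g$ be the number of attached sets $B_i$, and let $J$ be the sum of $j(B_i)$ over them. Only $B_0$ can have $j=0$, so $g\le J+1$. Let $M\subseteq R$ be the set of indices of their hosts, and let $U=R\setminus M$. Let $Y$ be the total excess of the scattered sets $B_i$, and let $Q$ be the total excess of those that are scored. Thus $Y\le Q+\lambda r$. Finally, put
\[
S=|A_M|-\sum_{B_i\text{ attached}}t(B_i)+2\ell(g-|M|)\ \ge0.
\]
Counting the vertices of $A_R$ in two ways gives
\begin{equation}\label{eq:id}
S+\sum_{i\in U}y_i=J+Y.
\end{equation}

\step1{The score of the recoloring}
Sums without a range in this step are over the attached sets $B_i$. A host of size $a$ that serves $g'$ sets, with fragments of total size $T$, contributes $(a-T)+(g'-1)a$ to $\sum(a-t)$. Since $a\le60\ell$, we get $\sum(a-t)\le30S$. Consequently,
\[
\sum_{i\in M}(y_i)_+\le\sum(t-2\ell)_++30S .
\]
At most one attached set is not scored, and this can happen only if $0\in R$. Such a set has $(t-2\ell)_+\le(y_0)_+$, because $A_0$ is a largest class. The total score of the scored sets $B_i$ is therefore at least
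\[
\frac\ell4(J+Q)+0.6\sum_{i\in M}(y_i)_+-30(\lambda+1)S,
\]
less $0.6(y_0)_+$ if $0\in R$. This last loss is offset, up to a constant, by the omission of the index $0$ in $\cost_r(R)$. With $q=|R\triangle P|$, Lemma \ref{lem:budget}.1 gives
\begin{equation}\label{eq:star}
\frac\ell4(J+Q)\le30(\lambda+1)S+\sum_{i\in U\setminus P}y_i+q\log\frac{Cr}q+2\log r+rb^{-\ell/6}+2\sqrt L .
\end{equation}

\step2{The recoloring is large and mostly scattered}
By \eqref{eq:id} and \eqref{eq:sums},
\begin{equation}\label{eq:coarse}
S+\sum_{i\in U}|y_i|\le J+Q+O(r).
\end{equation}
The right-hand side of \eqref{eq:star} is thus $O(J+Q+r+\sqrt L)$. Hence
\[
J+Q=O\big((r+\sqrt L)/\ell\big)=o(r),
\]
and the left-hand side of \eqref{eq:coarse} is $O(r)$.

If $r\le n^{1/4}$, then every $y_i$ is at least $0.1L$, so $|U|=o(r)$. But then $r=|U|+|M|\le|U|+J+1=o(r)+1$, which is impossible for $r\ge2$.

Therefore $r>n^{1/4}$, $\ell=\log r$, and $|M|\le g=O(r/\ell)$. It follows that $\sum_{i\in R}|y_i|=O(r)$. In particular, $|A_R|=2\ell r+O(r)$ and $\cost_r(R)=O(r)$. By Lemma \ref{lem:budget}.2 and \eqref{eq:feas}, the profile of the scattered sets $B_i$ is feasible. It has $r-o(r)$ parts and $h(1)=0$, so $Y\le o(r)$.

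\step3{The set $U$ almost coincides with $P$}
Since $|U|=r-o(r)$, inequality \eqref{eq:vol} gives $\sum_{i\in U}y_i\ge-o(r)$. Together with \eqref{eq:id}, this yields
\begin{equation}\label{eq:tight}
S=o(r),\qquad\sum_{i\in U}y_i=o(r).
\end{equation}
Let $\varphi(x)=2x\log x-\theta x$. This function has its unique minimum at $x=1$. For any $X$ with $|X|=O(r)$, inequality \eqref{eq:vol} can be written as
\[
\sum_{i\in X}(y_i-\theta)\ge r\varphi(|X|/r)-o(r).
\]
For $X=U$, the left-hand side is $r\varphi(1)+o(r)$ by \eqref{eq:tight}. It does not increase when $U$ is replaced by $U\cap P$ or by $U\cup P$. Both sets must therefore have size $r+o(r)$. Moreover, the decrease on passing to $U\cap P$, which is $\sum_{i\in U\setminus P}(y_i-\theta)$, must be $o(r)$. Hence
\[
|U\triangle P|=o(r),\qquad\sum_{i\in U\setminus P}y_i=o(r),\qquad\cost_r(U)=o(r).
\]

\step4{The contradiction}
Now $q=o(r)$, and the whole right-hand side of \eqref{eq:star} is $o(r)$. Thus $J=o(r/\ell)$.

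Intersect the scattered sets $B_i$ with $A_U$, and discard the empty intersections. We obtain an independent packing of at most $r-g\le|U|$ scattered sets. Let $\bs$ be its profile. A vertex of $A_U$ that lies in an attached set is counted in $J$, so $|\bs|\ge|A_U|-o(r/\ell)$. The profile $\bs$ is feasible, because we have only shrunk sets. It stays feasible with $|U|=r-o(r)$ in place of $r$.

By regularity, $|U|\le K(|A_U|)$. By \eqref{eq:tight}, $|A_U|=|U|(2\log|U|+o(1))$. Theorem \ref{thm:few}.2 therefore gives $\log\mu_{|A_U|}(\bs)\le o(r)$.

Finally, for all but $g+L^3+1=o(r)$ indices $i\in U$, the set $B_i$ is scattered and contains $d_i$. Thus $r-o(r)$ members of the packing contain a representative. This contradicts Lemma \ref{lem:hit}.
\end{proof}

\section{Forcing chromatic number: The exact value}\label{s:main}

\begin{theorem}\label{thm:main}
Let $0<p<1-e^{-2}$ be fixed and $G=G(n,p)$. Then whp
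\[
\force G=\chi(G)-1.
\]
\end{theorem}

Order all partitions of the vertex set first by the number of classes, then by the sum of the squares of the class sizes, and then in an arbitrary fixed way. The {\em canonical coloring\/} of $G$ is the first partition into independent sets. It has $\chi(G)$ classes. We index the classes of each partition in a fixed way, so that $A_0$ is a largest one.

Moving a vertex to a class smaller by at least $2$ decreases the sum of squares. Therefore the canonical coloring has the following property:
\begin{equation}\label{eq:canon}
\text{if a vertex of $A_i$ has no neighbor in $A_j$, then $a_j\ge a_i-1$.}
\end{equation}

\begin{lemma}\label{lem:regular}
Whp the canonical coloring is regular.
\end{lemma}

\begin{proof}
The second condition of regularity follows from \eqref{eq:all}, because $\chi(G[A_X])=|X|$. Whp no independent set has more than $2L$ vertices. It remains to bound the class sizes from below.

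By the Chernoff bound and the union bound, whp every set of at most $0.6L$ vertices has at least $n^{0.39}$ common non-neighbors outside it. Suppose that some class has size below $0.6L$. By \eqref{eq:canon}, all its common non-neighbors lie in classes of size at most $0.6L+1$. By Theorem \ref{thm:few}.1, there are $O(n^{0.3})$ such classes. They cover fewer than $n^{0.39}$ vertices, a contradiction.
\end{proof}

\begin{lemma}\label{lem:transfer}
Given that $A$ is the canonical coloring of $G(n,p)$, the probability of any decreasing property is at most its probability in $G_A$.
\end{lemma}

\begin{proof}
Conditioning on the classes of $A$ being independent turns $G(n,p)$ into $G_A$. The remaining condition is that no earlier partition consists of independent sets. This property is increasing, so Lemma \ref{lem:harris} applies.
\end{proof}

Call a vertex of $A_i$ {\em movable\/} if it has no neighbor in some class $A_j$ with $j\ne i$ and $a_j\ge a_i-1$.

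\begin{lemma}\label{lem:movable}
Uniformly over regular partitions $A$, whp the graph $G_A$ has at most $L^3$ movable vertices, at most one in each class, and none in $A_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:num}, a vertex of $A_i$ is movable with probability at most
\[
\sum_{u\ge a_i-1}b^{u/2+1}b^{-u}=O(b^{-a_i/2}).
\]
These events are independent for different vertices of $A_i$. Using \eqref{eq:num} again, the expected number of movable vertices is $O(L\sum_ib^{-a_i/2})=O(L^2)$. The expected number of pairs of them within a class is $O(L^2\sum_ib^{-a_i})=O(L^2n^{-0.3})$. The expected number in $A_0$ is $O(Ln^{-0.3})$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be the canonical coloring of $G$, let $k=\chi(G)$, and choose random representatives $d_i\in A_i$. For fixed $A$ and fixed representatives, having a recoloring is a decreasing property. So is the failure of the conclusion of Lemma \ref{lem:movable}. By Lemmas \ref{lem:regular} and \ref{lem:transfer} and Theorem \ref{thm:rigid}, whp neither occurs. Whp, in addition, no independent set has more than $2L$ vertices. Fix a graph and representatives with all these properties.

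For $1\le i\le k-1$, let $d_i'$ be the movable vertex of $A_i$ if there is one, and let $d_i'=d_i$ otherwise. Give $d_i'$ the color $i$, and denote the remaining color by $0$. We claim that $A$ is the only extension of this partial coloring.

Suppose not. Among the other extensions, choose one with classes $B_0,\ldots,B_{k-1}$ that differs from $A$ on as few vertices as possible. Suppose first that it differs on a single vertex. By \eqref{eq:canon}, that vertex is movable. But all movable vertices are precolored, so this is impossible. Hence it differs on at least two vertices.

Let $R=\{i:B_i\ne A_i\}$. Then $|R|\ge2$, and $(B_i)_{i\in R}$ is a partition of $A_R$. No $B_i$ with $i\in R$ is contained in $A_i$. Otherwise we could return a vertex of $A_i\setminus B_i$ to the color $i$ and obtain an extension that is closer to $A$ but still different from it. For $i\ne0$, the set $B_i$ also contains $d_i'\in A_i$, so it meets at least two classes of $A$. Finally, $d_i\in B_i$ unless $i=0$ or $A_i$ has a movable vertex. Thus $(B_i)_{i\in R}$ is a recoloring, a contradiction.

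We conclude that $\force G\le k-1$. The reverse inequality is \eqref{eq:trivial}.
\end{proof}

\begin{corollary}
Almost every graph $G$ has $\chi(G)-1$ vertices such that joining them pairwise by edges produces a uniquely colorable graph with the same chromatic number.
\end{corollary}

\begin{proof}
Take $p=1/2$ and the vertices $d_i'$ above. After they are joined, the canonical coloring is still proper. Every optimal coloring gives them distinct colors, so it is the canonical coloring up to renaming the colors.
\end{proof}

\section{Concluding discussion and open questions}\label{s:open}

\que
We used the assumption $p<1-e^{-2}$ only in Theorem \ref{thm:few}, where it ensures that balancing creates slack. For $p>1-e^{-2}$ and infinitely many $n$, the chromatic number lies well above its first moment threshold \cite{Hec}. We expect that optimal colorings are then abundant and that the conclusion of Theorem \ref{thm:main} fails. We have no proof of this. What is $\force{G(n,p)}$ for $p\ge1-e^{-2}$?

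\que
How fast can $p$ tend to $0$ while $\force{G(n,p)}=\chi(G(n,p))-1$ still holds whp? A heuristic count gives about $1/p$ movable vertices and about $np$ classes, up to logarithmic factors. This suggests a change near $p=n^{-1/2}$.

\que
Corollary \ref{cor:count} gives just the precision that our proof needs. Is $\log N_\chi(G(n,1/2))$ whp bounded by a power of $\log n$?

\que
Theorem \ref{thm:main} shows that computing $F_\chi$ on almost all graphs is the same problem as computing $\chi$ on almost all graphs. It has no bearing on the worst case. In particular, we leave open the question of \cite{HSV} whether deciding $\force G\le k$, for some fixed $k$, is NP-hard under deterministic many-one reductions.

\end{document}
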